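\documentclass[letterpaper,11pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{remark}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{alg}[thm]{Algorithm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ball}{\mathbb{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ain}{\alpha_{\mathrm{in}}}
\newcommand{\aout}{\alpha_{\mathrm{out}}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Geometric block models with hidden positions]{Community recovery as manifold clustering: sharp thresholds for geometric block models with hidden positions}
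\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the sharp threshold for exact community recovery in the geometric block model, where the graph is observed and the vertex positions are not. On the circle, with radii $\ain\log n/n$ within and $\aout\log n/n$ between two communities, recovery is possible when $\ain>1$ and $\ain-\aout>1/2$. This matches the necessary condition of Galhotra, Mazumdar, Pal and Saha and closes the gap left by their algorithms. On closed manifolds of dimension at least two, we obtain the threshold for any fixed number of communities and a broad class of distance-dependent edge probabilities. It is determined by the mean degrees and by a Chernoff--Hellinger divergence minimized over translations. In both settings the threshold is attained in polynomial time. We regard the communities as disjoint connected manifolds, as in diffusion $K$-means, and take the connected components of a local affinity. The affinity is justified by a rigidity theorem for geometric kernels on Euclidean space with holes.
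\end{abstract}
\maketitle

\section{Introduction}

We determine when the communities of a geometric graph of logarithmic degree can be recovered exactly without knowing where its vertices lie.

\subsection{Problem formulation}

Let $\cM$ be a compact connected $d$-dimensional Riemannian manifold without boundary and of volume one, such as a torus or a sphere. Each vertex $i\in[n]$ has a uniform position $X_i\in\cM$ and a label $\sigma_i\in[K]$ with law $\pi$, all independent. Here $K\ge2$ and every $\pi_a$ is positive. Given the positions and labels, the edges are independent, with
\begin{equation}\label{eq:model}
\mathbb P(A_{ii'}=1\mid X,\sigma)=f_{\sigma_i\sigma_{i'}}\Big(\frac{\dist(X_i,X_{i'})}{r_n}\Big),\qquad N:=nr_n^d=\lambda\log n .
\end{equation}
The functions $f_{ab}=f_{ba}:[0,\infty)\to[0,1]$ and the parameters $\cM,K,\pi,\lambda$ do not depend on $n$. Only the adjacency matrix $A$ is observed. An estimator achieves \emph{exact recovery} if it returns the partition into the communities $G_a^*=\{i:\sigma_i=a\}$ with probability tending to one.

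Two special cases with $K=2$ and $\pi=(1/2,1/2)$ have received most attention. In the \emph{geometric block model} (GBM) of Galhotra, Mazumdar, Pal and Saha \cite{GMPS18}, the labels determine the connection radius:
\begin{equation}\label{eq:gbm}
f_{11}=f_{22}=\one_{[0,1]},\qquad f_{12}=\one_{[0,\beta]},\qquad 0<\beta<1 .
\end{equation}
In the \emph{geometric stochastic block model} (GSBM) of Abbe, Baccelli and Sankararaman \cite{ABS}, they determine the connection probability:
\begin{equation}\label{eq:gsbm}
f_{11}=f_{22}=p\one_{[0,1]},\qquad f_{12}=q\one_{[0,1]},\qquad 0<p,q\le1 .
\end{equation}

Sharp thresholds are known for such models when the positions are given to the estimator. When they are hidden, the known necessary and sufficient conditions for the GBM differ by constant factors, even on the circle. The difficulty is that near the threshold the sample has holes whose volume is comparable to that of a whole neighborhood. Near a hole, a positive fraction of the vertices may be impossible to locate. These are also the places where a label is most likely to be ambiguous.

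\subsection{Our contributions}

Our view of communities resembles that of the diffusion $K$-means of Chen and Yang \cite{CY}. They model clusters as disjoint connected manifolds. Two points of one cluster need not resemble each other, since a random walk driven by a local affinity joins them. Exact recovery then follows from separation between the manifolds and connectedness within each of them.

A similar picture holds for the rows of the expected adjacency matrix. As the position of a vertex varies, its row traces out a connected manifold, and there is one such manifold for each label. We measure their separation by a Chernoff--Hellinger divergence. For $d\ge2$ we show that insufficient separation and isolated vertices are the only obstructions to exact recovery.

The main work is to construct a local affinity that is correct down to the threshold. Around each vertex we search for a geometric description of the graph that is likely enough to occur somewhere in the sample. We prove that any two such descriptions give the vertex the same label, up to a symmetry of the model. The central estimate (Lemma~\ref{lem:slab}) says that the volume that cannot be located near a vertex is at most the volume of the holes responsible for it. The information lost in this way is therefore offset by the improbability of the holes.

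Our results are the following.
\begin{enumerate}
\item We determine the threshold of the GBM on the circle (Theorem~\ref{thm:circle}).
\item We determine the threshold of model \eqref{eq:model} for $d\ge2$, under the conditions (A1)--(A3) below (Theorem~\ref{thm:main}). This gives closed formulas for the GBM on spheres and for the GSBM with hidden positions.
\item We attain these thresholds with a polynomial-time algorithm that does not need to know $\cM$.
\end{enumerate}

\subsection{Related work}

The closest work is that of Galhotra, Mazumdar, Pal and Saha \cite{GMPS18,GMPS19,GMPS23}. On the circle, with radii $\ain\log n/n$ and $\aout\log n/n$, they show that recovery is impossible if $\ain<1$ or $\ain-\aout<1/2$. Their algorithm filters edges by triangle counts and takes connected components, so it too rests on connectedness. It needs considerably larger radii: for $\aout=1$ it requires $\ain$ of about $9$, while the threshold turns out to be $3/2$. On higher-dimensional spheres they identify the order of the radii but not the constants. Avrachenkov, Bobu and Dreveton \cite{ABD} give a spectral method that uses no positions, for graphs of linear degree.

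With observed positions, the impossibility result of \cite{ABS} for the GSBM was matched by Gaudio, Niu and Wei \cite{GNW}. Extensions and further algorithms appear in \cite{AKL,GGNW,GJ,HOS}. Thresholds in this setting are expressed by the Chernoff--Hellinger divergence of Abbe and Sandon \cite{AS}. To our knowledge, no sharp threshold was known for \eqref{eq:gbm} or \eqref{eq:gsbm} with hidden positions.

Our proofs borrow several further ideas. The comparison of two kernels through their rows comes from graph limit theory \cite{Lov}. Finding empty regions next to the extreme points of a set is standard for random geometric graphs \cite{Pen}. We also use Tyszka's finite form \cite{Tys} of the Beckman--Quarles theorem \cite{BQ}, the braced parallelogram from the theory of linkages \cite{KM}, and a majority argument in the manner of linearity testing \cite{BLR}.

\subsection{Notation}

We write $|\cdot|$ for the Euclidean norm, for Lebesgue measure, and for cardinality. The open ball with center $x$ and radius $R$ is $\Ball(x,R)$, and $\omega_d=|\Ball(0,1)|$. For $Y\subset\R^d\times[K]$ we put $Y_c=\{y:(y,c)\in Y\}$. A subset of $\R^d$ is identified with its product with $[K]$ when convenient. An event holds with high probability (w.h.p.) if its probability tends to one.

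Section~\ref{sec:prelim} defines the separation of the communities. Section~\ref{sec:method} describes the algorithm, Section~\ref{sec:main} states the thresholds, and Section~\ref{sec:proofs} contains the proofs.

\section{Preliminaries}\label{sec:prelim}

We assume the following throughout. Both \eqref{eq:gbm} and \eqref{eq:gsbm} qualify.
\begin{itemize}
\item[(A1)] Each $f_{ab}$ vanishes on $(1,\infty)$ and has finitely many discontinuities.
\item[(A2)] For some $\eps_0\in(0,1)$, each $f_{aa}$ is positive on $(1-\eps_0,1)$.
\item[(A3)] The graph on $[K]$ that joins $a$ and $b$ when $\int f_{ab}>0$ is connected.
\end{itemize}

\subsection{The manifolds of types and their separation}

At scale $r_n$ the manifold $\cM$ is nearly flat. A \emph{type} is a point of $\cT=\R^d\times[K]$. We equip $\cT$ with the measure $m=\mathrm{Leb}\otimes\pi$ and the kernel
\[
\kappa\big((x,a),(y,c)\big)=f_{ac}(|x-y|).
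\]
We also use the one-point compactification $\overline\cT=\cT\cup\{\infty\}$, and set $\kappa=0$ when an argument is $\infty$. A \emph{symmetry} is a map $\Phi(x,c)=(Tx,\iota c)$, where $T$ is an isometry of $\R^d$ and $\iota$ is a permutation of $[K]$ with $\pi_{\iota a}=\pi_a$ and $f_{\iota a,\iota b}=f_{ab}$ almost everywhere.

For $0<\theta<1$ and $p,q\in[0,1]$, let
\[
\chi_\theta(p,q)=1-p^\theta q^{1-\theta}-(1-p)^\theta(1-q)^{1-\theta}.
\]
This number lies in $[0,1]$ and vanishes when $p=q$. Define
\[
D_{ab}(z)=\sup_{0<\theta<1}\int_\cT\chi_\theta\big(\kappa((0,a),s),\kappa((z,b),s)\big)\,m(\rd s),\qquad
\delta_a=\int_\cT\kappa((0,a),s)\,m(\rd s).
\]
Thus $\inf_zD_{ab}(z)$ is the separation between the manifolds $\R^d\times\{a\}$ and $\R^d\times\{b\}$, and $N\delta_a$ is asymptotically the mean degree in $G_a^*$. The threshold will be expressed by
\begin{equation}\label{eq:I}
I=\min_{a\ne b}\ \min\Big\{\inf_{z\in\R^d}D_{ab}(z),\ \max(\delta_a,\delta_b)\Big\}.
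\end{equation}
Since $\chi_\theta(p,q)\le\one\{p\ne q\}$, we have
\begin{equation}\label{eq:differ}
m\{s:\kappa(t,s)\ne\kappa(t',s)\}\ge I\quad\text{whenever $t$ and $t'$ have different labels.}
\end{equation}
The position of $t$ is the barycenter of its row $\kappa(t,\cdot)$. Hence, if $I>0$, distinct types have distinct rows in $L^2(m)$.

\subsection{The cost of a local configuration}

Fix a root of type $t_0$, and mark every other vertex by $1$ or $0$ according to whether it is adjacent to the root. The normalized intensity of marked types is the measure $m_{t_0}$ on $\cT\times\{0,1\}$ whose $m$-density is $\kappa(t_0,\cdot)$ on mark $1$ and $1-\kappa(t_0,\cdot)$ on mark $0$. Let
\[
\ell(g,p)=g\log(g/p)-g+p=\sup_{u\in\R}\{ug-(e^u-1)p\}.
\]
If a measure $\nu$ on $\cT\times\{0,1\}$ has $m$-densities $g_1$ and $g_0$ on the two marks, its \emph{cost} is
\[
J_{t_0}(\nu)=\int_\cT\big[\ell(g_1,\kappa(t_0,\cdot))+\ell(g_0,1-\kappa(t_0,\cdot))\big]\,\rd m .
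\]
Otherwise its cost is infinite. This is the Poisson relative entropy, which has the standard dual form
\begin{equation}\label{eq:dual}
J_{t_0}(\nu)=\sup_{\psi\in C_c(\cT\times\{0,1\})}\Big\{\int\psi\,\rd\nu-\int(e^\psi-1)\,\rd m_{t_0}\Big\}.
\end{equation}
The \emph{holes} of $\nu$ form the set $H=\{g_0+g_1=0\}$, on which the integrand equals one. Also $\ell(g,p)\ge g-2p$. Therefore
\begin{equation}\label{eq:mass}
m(H)\le J_{t_0}(\nu),\qquad \nu(Y\times\{0,1\})\le2m(Y)+J_{t_0}(\nu)\quad\text{for }Y\subset\cT .
\end{equation}

\section{Diffusion clustering from local descriptions}\label{sec:method}

A configuration of cost $J$ has probability about $e^{-NJ}=n^{-\lambda J}$. We therefore fix a budget $B>1/\lambda$ and consider only configurations of cost at most $B$. A label $a$ is called \emph{sparse} if $\delta_a\le B$. We shall always have $B<I$, so at most one label is sparse.

\subsection{Local descriptions}

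For an integer $j\ge3$, divide $Q_j=[-j,j)^d$ into dyadic cubes of side $\eta_j\le1/(jd)$. The mesh $\eta_j$ is chosen in Lemma~\ref{lem:truth}. A \emph{grid type} is a type whose position is the center of a cube. A \emph{cell} is the product of a cube, a label and a mark.

\begin{defn}[Description]
A \emph{level-$j$ description} of the graph at a vertex $v$ consists of a label $a$, a finite set of isolated \emph{dummy} vertices added to the graph, and a map $\tau$ that gives every real or dummy vertex a grid type or the value $\infty$. We require that $\tau_v=\infty$, that $\tau$ is finite on the dummies and on the neighbors of $v$, and that the following hold.
\begin{itemize}
\item[(D1)] With $n_C=|\{i:(\tau_i,A_{vi})\in C\}|$,
\[
\sum_{\text{cells }C}\ell\big(n_C/N,\ m_{(0,a)}(C)\big)\le B .
\]
\item[(D2)] For every set $U$ of real vertices with $\tau(U)\subset Q_{j-2}$ and every set $U'$ of real or dummy vertices,
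\[
\Big|\sum_{i\in U}\sum_{i'\in U'}\big(A_{ii'}-\kappa(\tau_i,\tau_{i'})\big)\Big|\le N^2/j .
\]
\end{itemize}
The description is \emph{$h$-local} if all real vertices of finite type are within graph distance $h$ of $v$.
\end{defn}

The dummies stand for vertices that lie near $v$ but cannot be reached from it by a short path. By (D1), at most $(2(2j)^d+B)N$ vertices have finite type.

\subsection{The affinity and its diffusion}

The algorithm depends on constants $B,j,h,\rho,C_1$.

\begin{alg}\label{alg}\leavevmode
\begin{enumerate}
\item For each $v$, find an $h$-local level-$j$ description $(b_v,\tau^v)$ at $v$ by exhaustive search.
\item Let $S_v$ be the set of real vertices $i$ with $\tau^v_i\in\Ball(0,\rho)\times\{b_v\}$.
\item Put $\cK_{vw}=1$ if $v=w$, or if $b_v$ and $b_w$ are both sparse, or if neither is sparse and $|S_v\cap S_w|>2C_1N$. Otherwise put $\cK_{vw}=0$.
\item Let $\cD$ be the degree matrix of $\cK$ and $P=\cD^{-1}\cK$. Place $v$ and $w$ in the same class if and only if $[P^{2n}\cD^{-1}]_{vw}>0$.
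\end{enumerate}
\end{alg}

With high probability every graph ball of radius $h$ has $O(\log n)$ vertices. We stop if this fails or if a search finds nothing. There are boundedly many grid types. Hence there are $n^{O(1)}$ assignments to the real vertices, $(\log n)^{O(1)}$ choices of dummies, and $n^{O(1)}$ sets $U$. For a given $U$, the extremal sets $U'$ are read off from the signs of the column sums. The running time is therefore polynomial.

\begin{rem}[Relation to diffusion $K$-means]
The matrix $P^{2t}\cD^{-1}$ is the diffusion affinity of \cite{CY}, which comes from the diffusion distance of \cite{CL}. In \cite{CY} the walk can leak between clusters, so $t$ must be tuned and the affinity is passed to a semidefinite program. Our kernel $\cK$ will vanish between communities. We can thus take $t=n$ and use the support of the affinity, which amounts to taking the connected components of $\cK$. \qed
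\end{rem}

\section{Main results}\label{sec:main}

\subsection{Exact recovery in dimension at least two}

\begin{thm}[Sharp threshold with hidden positions]\label{thm:main}
Let $d\ge2$, assume (A1)--(A3), and define $I$ by \eqref{eq:I}.
\begin{enumerate}
\item If $\lambda I>1$, then Algorithm~\ref{alg} achieves exact recovery in polynomial time, for suitable constants that depend only on $d,\lambda,\pi,f$.
\item If $\lambda I<1$, then every estimator returns the true partition with probability tending to zero.
\end{enumerate}
\end{thm}

\begin{cor}[Geometric block model]\label{cor:gbm}
Consider \eqref{eq:gbm} with $d\ge2$, for instance on a sphere. Put $\gamma_{\rm in}=\lambda\omega_d$ and $\gamma_{\rm out}=\lambda\omega_d\beta^d$, so that the two edge densities are asymptotic to $\gamma_{\rm in}\log n/n$ and $\gamma_{\rm out}\log n/n$. Exact recovery is achievable in polynomial time if
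\[
\gamma_{\rm in}-\gamma_{\rm out}>1\quad\text{and}\quad\gamma_{\rm in}+\gamma_{\rm out}>2 .
\]
It is impossible if either inequality is strictly reversed.
\end{cor}

\begin{cor}[Geometric stochastic block model]\label{cor:gsbm}
For \eqref{eq:gsbm} with $d\ge2$ and hidden positions, the threshold is
\[
\lambda\omega_d\min\Big\{1-\sqrt{pq}-\sqrt{(1-p)(1-q)},\ \frac{p+q}2\Big\}=1 .
\]
\end{cor}

\begin{rem}[The price of hiding the positions]
With observed positions, the threshold is given by the first term of this minimum \cite{ABS,GNW}. Hiding the positions thus costs nothing in the GSBM as long as $\lambda\omega_d(p+q)/2>1$, which is the condition that rules out isolated vertices. The second term is the smaller one when, for example, $p=1$ and $q$ is small. \qed
\end{rem}

\subsection{Exact recovery on the circle}

In dimension one, a bounded hole can separate its two sides. This produces a different obstruction.

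\begin{thm}[Sharp threshold on the circle]\label{thm:circle}
Consider the GBM on the circle of length one, with radius $\ain\log n/n$ within communities and $\aout\log n/n$ between them, where $\ain>\aout>0$.
\begin{enumerate}
\item If $\ain>1$ and $\ain-\aout>1/2$, then Algorithm~\ref{alg} with suitable constants achieves exact recovery in polynomial time.
\item If $\ain<1$ or $\ain-\aout<1/2$, then every estimator returns the true partition with probability tending to zero.
\end{enumerate}
\end{thm}

The necessary condition in Part (2) is due to \cite{GMPS19}. We include a proof for our sampling model.

\begin{rem}[Scope]
Part (1) of each theorem holds for any deterministic labels whose proportions tend to $\pi$, including exactly balanced ones. The constants $j$ and $\rho$ come from a compactness argument, so we give no explicit exponent for the running time. We do not treat the critical case or unknown model parameters. \qed
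\end{rem}

\section{Proofs}\label{sec:proofs}

In Sections~\ref{sec:upper}--\ref{sec:rigid1} we work under the hypothesis of Part (1) of one of the theorems. For Theorem~\ref{thm:main}, fix $B\in(1/\lambda,I)$. For Theorem~\ref{thm:circle}, we have $\lambda=\ain$ and $\beta=\aout/\ain$. There we put $\bar\beta=1-\beta$ and fix
\begin{equation}\label{eq:Bcircle}
1/\lambda<B<\min(1,2\bar\beta).
\end{equation}
On the circle $\delta_1=\delta_2=1+\beta$ and $I=\min(2\bar\beta,1+\beta)$; see Section~\ref{sec:cors}. So again $B<I$, and no label is sparse.

\subsection{Proof of Part (1) of Theorems~\ref{thm:main} and \ref{thm:circle}}\label{sec:upper}

Take normal coordinates at $X_v$ and divide them by $r_n$. For $i\neq v$, let $\tau_i^{*v}$ be the resulting type of $i$, rounded to the level-$j$ grid, if its position lies in $Q_j$. Put $\tau_i^{*v}=\infty$ otherwise. We use two lemmas, proved in the next two subsections.

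\begin{lem}[The truth is a description]\label{lem:truth}
For each $j$ one can choose $\eta_j$ and an integer $h_j$ so that the following holds w.h.p.\ for all $v$. The pair $(\sigma_v,\tau^{*v})$ is a level-$j$ description without dummies, and there is an $h_j$-local level-$j$ description at $v$.
\end{lem}

\begin{lem}[Any two descriptions agree]\label{lem:stable}
There is a constant $C_1$ such that for every $R$ there are $\rho(R)$ and $j(R)$ with the following property. Let $(a,\tau)$ and $(b,\tau')$ be level-$j$ descriptions of the same graph at the same vertex, with $j\ge j(R)$. Then either $a$ and $b$ are both sparse, or neither is and
\[
\big|\{i\text{ real}:\ \tau_i\in\Ball(0,R)\times\{a\},\ \tau_i'\notin\Ball(0,\rho(R))\times\{b\}\}\big|\le C_1N .
\]
\end{lem}

By the Chernoff bound and a union bound over a net, we can fix a large $R$ such that w.h.p.\ every ball of radius $Rr_n/8$ in $\cM$ contains more than $4C_1N+2$ vertices of each label. Run the algorithm with $\rho=\rho(R)$, $j=\max\{j(R),j(\rho),\lceil R\rceil\}$ and $h=h_j$.

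By Lemma~\ref{lem:truth}, w.h.p.\ all searches succeed. Apply Lemma~\ref{lem:stable} to the true description and the one found, in both orders. It shows that $b_v$ is sparse exactly when $\sigma_v$ is. So the sparse community, if there is one, is a component of $\cK$. For every other $v$ it gives two facts:
\begin{itemize}
\item[(i)] $S_v$ misses at most $C_1N$ of the vertices $i$ with $\tau_i^{*v}\in\Ball(0,R)\times\{\sigma_v\}$;
\item[(ii)] $S_v$ contains at most $C_1N$ vertices whose label differs from $\sigma_v$.
\end{itemize}

\noindent\textbf{Separation.} If $\sigma_v\ne\sigma_w$, then each member of $S_v\cap S_w$ is counted in (ii) for $v$ or for $w$. Hence $\cK_{vw}=0$.

\noindent\textbf{Connectedness.} Let $\sigma_v=\sigma_w$ and $\dist(X_v,X_w)\le Rr_n/2$. More than $4C_1N$ other vertices of this label lie within $Rr_n/8$ of $X_v$, and by (i) all but $2C_1N$ of them belong to $S_v\cap S_w$. Hence $\cK_{vw}=1$. Each community is $Rr_n/8$-dense in the connected manifold $\cM$, so it is connected in $\cK$.

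Since $\cK$ has a positive diagonal, $[P^{2n}\cD^{-1}]_{vw}>0$ if and only if $\sigma_v=\sigma_w$. \qed

\subsection{Proof of Lemma~\ref{lem:truth}}

Condition on the labels, whose proportions we may assume tend to $\pi$, and on $X_v$. Normal coordinates preserve the distance to $X_v$, and on $Q_j$ they distort volume by a factor $1+o(1)$. So for each label the counts $n_C$ are multinomial, with means $(1+o(1))Nm_{(0,\sigma_v)}(C)$.

With probability $1-O(n^{-2})$ the total count is $O(\log n)$, which leaves $(\log n)^{O(1)}$ count vectors. The probability of each is at most $1+o(1)$ times the corresponding product of Poisson probabilities. A Poisson variable with mean $p$ equals $k$ with probability at most $e^{-\ell(k,p)}$. Therefore (D1) fails with probability at most $n^{-\lambda B+o(1)}+O(n^{-2})$. As $\lambda B>1$, (D1) holds w.h.p.\ for all $v$, whatever fixed mesh is used.

Let $W$ be the set of vertices of finite true type. By (D1), $|W|\le M_jN$, where $M_j=2(2j)^d+B$. In (D2) only sets $U,U'\subset W$ matter. Given all positions and labels, Hoeffding's inequality shows that $\sum_{U\times U'}A_{ii'}$ is within $N^2/(8j)$ of its mean, except with probability $e^{-\Omega(N^2)}$. This survives a union bound over $v$ and the $e^{O(N)}$ pairs of sets.

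Next we replace the mean of $A_{ii'}$ by $\kappa(\tau^{*v}_i,\tau^{*v}_{i'})$. The terms $i=i'$ contribute $O(N)$. For large $n$, each other error is at most the oscillation of $f_{\sigma_i\sigma_{i'}}$ within $2\sqrt d\,\eta_j$ of the distance between the two cube centers. As a function on $Q_j\times Q_j$, this oscillation is at most one, and by (A1) it tends to zero almost everywhere as $\eta_j\to0$. The normalized histograms satisfying (D1) are uniformly integrable, uniformly in the mesh, because $\ell(g,1)/g\to\infty$. So for a small enough $\eta_j$ the total error is at most $N^2/(4j)$. Thus (D2) holds even with $N^2/(2j)$ on its right side.

Finally, let $h_j=\lceil4jM_j^2\rceil$. For some $1\le h\le h_j$, at most $M_jN/h_j$ vertices of $W$ are at graph distance exactly $h$ from $v$. Keep the types of the vertices of $W$ within distance $h$. Give every other vertex of $W$ the type $\infty$, and transfer its former type to a new dummy. The counts $n_C$ are unchanged. At most $M_j^2N^2/h_j$ edges join the two parts of $W$, and the maximum in (D2) grows by at most twice this number. We obtain an $h_j$-local description. \qed

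\subsection{Proof of Lemma~\ref{lem:stable}}

We pass to a limit in which the two descriptions become a coupling of two measures. Let $\cX=\overline\cT^{\,2}\setminus\{(\infty,\infty)\}$. Marks are summed out whenever they are not mentioned.

\begin{defn}[Matching]
A \emph{matching} with root labels $(a,b)$ is a Radon measure $\mu$ on $\cX\times\{0,1\}$ with the following properties. Here $\mu_0$ is the restriction of $\mu$ to $\cT^2$.
\begin{itemize}
\item[(M1)] The two marginals $\nu,\nu'$ of $\mu$ on $\cT\times\{0,1\}$ satisfy $J_{(0,a)}(\nu)\le B$ and $J_{(0,b)}(\nu')\le B$.
\item[(M2)] All mass with mark $1$ belongs to $\mu_0$.
\item[(M3)] $\kappa(t,s)=\kappa(t',s')$ for $\mu_0\otimes\mu$-almost all $((t,t'),(s,s'))$.
\end{itemize}
\end{defn}

\begin{lem}[Rigidity]\label{lem:rigid}
There is a constant $C_0$ such that the following holds for every matching whose root labels $a,b$ are not both sparse. The mass of $\mu-\mu_0$ is at most $C_0$. Moreover, there is a symmetry with permutation $\iota$ such that $b=\iota a$ and $\mu_0$-almost every pair has labels of the form $(c,\iota c)$.
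\end{lem}

This lemma is proved in Sections~\ref{sec:far}--\ref{sec:rigid1}. Take $C_1=C_0+1$, and suppose that Lemma~\ref{lem:stable} fails for some $R$. Then there are counterexamples with $j_k\to\infty$, with radii $\rho_k\to\infty$, and with fixed labels $a,b$ that are not both sparse. Give the dummies of each description the type $\infty$ in the other. Let $\mu^k$ put mass $1/N$ at $(\tau_i,\tau_i',A_{vi})$ for each $i$ with $(\tau_i,\tau'_i)\in\cX$. By (D1), these measures are bounded on compact sets, so a subsequence converges vaguely to some $\mu$.

We check that $\mu$ is a matching. The marginals converge vaguely because $\overline\cT$ is compact. Hence (D1) and \eqref{eq:dual} give (M1). By (D1), both descriptions place all neighbors of $v$ in $\Ball(0,2)$, which gives (M2).

For (M3), take relatively compact $\mu$-continuity sets $Y\subset\cT^2$ and $Y'\subset\cX$. Vertices with two finite types are real. So (D2), applied to both descriptions, gives
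\[
\Big|\iint_{Y\times Y'}\big(\kappa(t,s)-\kappa(t',s')\big)\,\rd\mu^k\,\rd\mu^k\Big|\le2/j_k
\]
for large $k$. The integrand is bounded. By (A1) and the absolute continuity of $\nu$ and $\nu'$, it is continuous $\mu\otimes\mu$-almost everywhere. Thus the limiting integral is zero for all such $Y,Y'$, which proves (M3).

Lemma~\ref{lem:rigid} now gives $\delta_b=\delta_a$, so neither label is sparse. Hence it is the counting bound that fails. For fixed $\rho$, the set
\[
Y_\rho=\big\{(t,t'):t\in\overline{\Ball(0,R)}\times\{a\},\ t'\notin\Ball(0,\rho)\times\{b\}\big\}
\]
is compact in $\cX$, so $\mu(Y_\rho)\ge\limsup_k\mu^k(Y_\rho)\ge C_0+1$. But Lemma~\ref{lem:rigid} gives $\lim_{\rho\to\infty}\mu(Y_\rho)\le C_0$, a contradiction. \qed

\subsection{Proof of Lemma~\ref{lem:rigid}: structure far from the root}\label{sec:far}

Fix a matching. Let $H$ be the holes of $\nu$ and put $E=\cT\setminus H$. Primes denote the corresponding objects for $\nu'$. Let $\Sigma\subset\cX$ be the support of $\mu$. If $(t,t')\in\Sigma$, we call $t'$ a \emph{partner} of $t$.

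By (M3) and continuity,
\begin{equation}\label{eq:star}
\kappa(t,s)=\kappa(t',s')\qquad\text{for }(t,t')\in\Sigma\cap\cT^2,\quad(s,s')\in\Sigma,
\end{equation}
unless one of the two distances is among the finitely many discontinuities in (A1). When one pair is fixed, the exceptional positions of the other lie on finitely many spheres. They are therefore null for both $m$ and $\mu$.

The space $\R^d$ has one end if $d\ge2$ and two ends if $d=1$. Relative to an end, \emph{far out} means in that end and outside a sufficiently large ball. A set is \emph{full} in the end if the measure of its complement within $\Ball(x,1)$ tends to zero as $x\to\infty$ there. Since $\nu$ has finite cost, the translates of its density tend to $1$ in $L^1_{\rm loc}$ at infinity. In particular $E$ is full in every end.

\begin{lem}[Charging to holes]\label{lem:slab}
Let $e$ be a unit vector, $u\in\R$ and $c\in[K]$. Let $\Gamma\subset\cT$ be full in the end to which $e$ points. Suppose that for almost every $y\in E_c$ with $e\cdot y>u$, the relation $y+e\in\Gamma_c$ implies $y\in\Gamma_c$. Then
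\[
\big|\{u<e\cdot y<u+1\}\setminus\Gamma_c\big|\le\big|H_c\cap\{e\cdot y>u\}\big| .
\]
If the hypothesis holds for all $e$ and $u$, then $|W\setminus\Gamma_c|\le|H_c|$ for every slab $W$ of width two.
\end{lem}

\begin{proof}
Since $\Gamma$ is full, the sequence $y,y+e,y+2e,\dots$ meets $\Gamma_c$ for almost every $y$. If $y\notin\Gamma_c$, the term just before its first visit lies in $H_c$. The translates of the unit slab by multiples of $e$ are disjoint, which gives the first claim. For the second, cut $W$ along its middle hyperplane and use $e$ and $-e$.
\end{proof}

Let $F\subset E$ be the set where the first marginal of $\mu_0$ has positive density. Let $Z$ be the closed set $\{s\in\cT:(s,\infty)\in\Sigma\}$. Up to a null set, $E\setminus F\subset Z$. By \eqref{eq:star},
\begin{equation}\label{eq:Z}
\kappa(s,\cdot)=0\ \text{ almost everywhere on $F$, for every }s\in Z .
\end{equation}

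\begin{lem}[A dichotomy]\label{lem:dich}
For each unit vector $e$ and each label $c$, the set of $y\in E_c\setminus F_c$ with $y+e\in F_c$ is null. In each end, one of the following holds:
\begin{enumerate}
\item $F$ is full and $Z$ has no far-out points;
\item $E\setminus F$ is full and $F$ is null far out.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{eq:Z} and (A2), no point at distance one from $Z_c$'s element $y$ is a density point of $F_c$. This gives the first claim.

Let $g$ be a weak-$*$ limit of translates of $\one_F$ along a sequence tending to infinity. The same translates of $\one_{E\setminus F}$ tend to $1-g$. By \eqref{eq:Z}, $\kappa(t,s)g(t)(1-g(s))=0$ almost everywhere. So $g(t)=g(s)\in\{0,1\}$ for almost all pairs with $\kappa(t,s)>0$. By (A2), each $g(\cdot,c)$ is invariant under an open set of translations and is thus constant. By (A3), $g\equiv0$ or $g\equiv1$.

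Since $m(F\cap\Ball(x,1))$ is continuous in $x$, the same constant occurs throughout an end. Thus $F$ or $E\setminus F$ is full there. The row of any far-out type is positive on a non-null part of a given full set, and \eqref{eq:Z} gives the remaining assertions.
\end{proof}

\begin{lem}[A symmetry at infinity]\label{lem:infinity}
Suppose that $Z$ and $Z'$ are bounded. For each end there is a symmetry $\Phi$ such that every partner of a far-out type $t$ has the label of $\Phi t$, and the set $\{t:(t,\Phi t)\in\Sigma\}$ is full.
\end{lem}

\begin{proof}
\emph{Step 1: tightness.} If $(t_k,t_k')\in\Sigma$ and $t_k\to\infty$ in $\cT$, then $t_k'\to\infty$. Otherwise, along a subsequence, the sets $\{\kappa(t_k,\cdot)>0\}$ would be disjoint, with $\nu$-mass bounded below, and by \eqref{eq:star} their partners would lie in a bounded set. This contradicts the local finiteness of $\nu'$.

If the rows of two far-out types are both positive on a set of positive $\nu$-mass, then by \eqref{eq:star} their partners are within distance two. By (A2), (A3) and the fullness of $E$, any two far-out types within distance $R$ that have partners are joined by a chain of at most $C_R$ such steps, through types that have partners. So their partners are within distance $2C_R$. The same statements hold with the coordinates exchanged.

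\emph{Step 2: limits are symmetries.} Recenter the two coordinates of $\mu$ at the positions of $t_k$ and $t_k'$. By Step 1, a subsequence converges vaguely to a measure $\mu_\infty$ on $\cT^2$ with both marginals equal to $m$, and both projections of its support are proper. Property (M3) passes to the limit. Hence any two pairs in the support of $\mu_\infty$ satisfy
\[
\|\kappa(t,\cdot)-\kappa(s,\cdot)\|_{L^2(m)}=\|\kappa(t',\cdot)-\kappa(s',\cdot)\|_{L^2(m)} .
\]
Distinct types have distinct rows. The support is therefore the graph of an $m$-preserving homeomorphism $\Psi$, and $\kappa(t,\cdot)=\kappa(\Psi t,\Psi\,\cdot)$ almost everywhere for every $t$.

A homeomorphism permutes the connected components of $\cT$, so $\Psi(x,c)=(\psi_c(x),\iota c)$. By (A1) and (A2), the closed unit ball about $x$ is the union of the essential support of $f_{cc}(|\cdot-x|)$ and the bounded components of its complement. Thus $\psi_c$ maps it onto the closed unit ball about $\psi_c(x)$. It follows that $\pi_{\iota c}=\pi_c$ and that $\psi_c$ preserves volume.

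The volume of the intersection of two unit balls determines the distance between their centers when that distance is less than two. So $\psi_c$ and its inverse preserve such distances, and $\psi_c$ is an isometry. If $\int f_{ac}>0$, comparing barycenters in $y$ in the identity
\[
f_{ac}(|x-y|)=f_{\iota a,\iota c}(|\psi_a(x)-\psi_c(y)|)
\]
gives $\psi_a=\psi_c$. By (A3), $\Psi$ is a symmetry.

If recentered pairs of $\Sigma$ converge to $(t,t')$, then \eqref{eq:star} passes to the limit and shows that $t'$ and $\Psi t$ have the same row. So $t'=\Psi t$. As the sequence $t_k$ was arbitrary, we have proved the following.
\begin{itemize}
\item[($*$)] Given $R$ and $\eps$, for every far-out $x$ there is a symmetry $\Psi_x$ such that each partner of a type $t\in\Ball(x,R)$ has the label of $\Psi_xt$ and lies within $\eps$ of it.
\end{itemize}
Overlapping balls show that the permutation of $\Psi_x$ is constant far out. We relabel so that it is the identity. When $d=1$ the orientation is constant as well, and we reflect so that it is positive.

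\emph{Step 3: unit distances are preserved exactly.} Fix $c$. For almost every far-out $x\in E_c$, let $\phi_c(x)$ be the lexicographically least position of a partner of $(x,c)$. Let $E_c^\circ$ be the set of far-out density points of $E_c$ at which $\phi_c$ is defined and approximately continuous. It contains almost every far-out point of $E_c$.

Let $x,y\in E_c^\circ$ with $|x-y|=1$. We can approach $x$ from either side of the unit sphere about $y$ by points $x_k$ with $\phi_c(x_k)\to\phi_c(x)$. By ($*$), the distances $|\phi_c(x_k)-\phi_c(y)|$ exceed $1-\eps_0$. By (A1), (A2) and (M3), they are at most one if $x_k$ is inside the sphere, and at least one if it is outside. Hence $|\phi_c(x)-\phi_c(y)|=1$.

\emph{Step 4: one isometry.} If $d\ge2$, Lemma~\ref{lem:BQ} in the appendix gives an isometry $T_c$ that equals $\phi_c$ on a full set. By ($*$), the affine map $T_c-T_{c'}$ tends to zero at infinity. So all the $T_c$ coincide.

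If $d=1$, Step 3 and ($*$) give $\phi_c(x+1)=\phi_c(x)+1$ whenever both points lie in $E_c^\circ$. As $|H_c|<\infty$, almost every orbit $x+\mathbb Z$ eventually stays in $E^\circ_c$. So $\phi_c(x)-x$ is eventually constant along it. By ($*$), the constant depends neither on the orbit nor on $c$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:rigid} for $d\ge2$}\label{sec:rigid2}

Exchanging the coordinates if necessary, assume that $a$ is not sparse. Write $t_0=(0,a)$.

\emph{Step 1: the unmatched mass is bounded.} Suppose that $E\setminus F$ is full. By Lemma~\ref{lem:dich}, we may apply Lemma~\ref{lem:slab} to $\Gamma=E\setminus F$, which gives $m(\Ball(0,1)\setminus\Gamma)\le m(H)$. By (M2), $\nu$ has no mass with mark $1$ on $\Gamma$. Since $\ell(0,p)=p$,
\[
B\ge m(H)+\int_\Gamma\kappa(t_0,\cdot)\,\rd m\ge\delta_a ,
\]
a contradiction. So $F$ is full and $Z$ is bounded. Then $\mu_0$ has infinite mass, and $F'$ cannot be null far out. Hence $Z'$ is bounded too.

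By \eqref{eq:Z}, the set $Z_c+\{1-\eps_0<|y|<1\}$ lies in $Z_c\cup H_c$ up to a null set. The Brunn--Minkowski inequality gives
\[
|Z_c|+c_0|Z_c|^{1-1/d}\le|Z_c|+|H_c|
\]
for some $c_0=c_0(d,\eps_0)>0$. As $d\ge2$, this bounds $m(Z)$ by a constant, and likewise $m(Z')$. By \eqref{eq:mass}, the mass of $\mu-\mu_0$ is at most a constant $C_0$.

We now apply the inverse of the symmetry from Lemma~\ref{lem:infinity} to the second coordinate. Thus $\Phi$ is the identity, and the second root has some type $t_0'=(z,b)$, where $b$ now denotes its new label. It remains to show that partners have equal labels and that $a=b$. Let $Y$ be the full set $\{t:(t,t)\in\Sigma\}$.

\emph{Step 2: a point of $Y$ at unit distance fixes the position.} Fix a unit vector $e$ and a label $c$. We claim the following for almost every $y$ with $y+e\in Y_c$. If $(y,c)$ is one coordinate of a pair in $\Sigma$, then the other coordinate is finite and has position $y$.

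Let $O$ be the set of $y$ whose unit sphere meets the density points of $Y_c$ in a set of zero surface measure. By Fubini's theorem, $|O\cap\Ball(0,R)\cap(Y_c-e')|=0$ for almost every unit vector $e'$. This quantity is continuous in $e'$, so it vanishes at $e'=e$. We may thus assume $y\notin O$.

Let $(y',c')$ be the other coordinate. By \eqref{eq:star},
\begin{equation}\label{eq:pin}
f_{cc}(|x-y|)=f_{cc'}(|x-y'|)\quad\text{for almost every }x\in Y_c .
\end{equation}
Suppose $y'\ne y$. As $d\ge2$, there is a density point $x_0$ of $Y_c$ on the unit sphere about $y$ and off the line through $y$ and $y'$. The map $x\mapsto(|x-y|,|x-y'|)$ is a submersion at $x_0$. So $(1,|x_0-y'|)$ is a density point of the planar set $\{(\varrho,\varrho'):f_{cc}(\varrho)=f_{cc'}(\varrho')\}$. But $f_{cc}$ is positive just below $1$ and zero above $1$. For each $\varrho'$, equality can therefore hold on only one side of $\varrho=1$, and the density is at most $1/2$. This is a contradiction.

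If the other coordinate is $\infty$, then \eqref{eq:pin} holds with zero on the right, which contradicts (A2). The claim follows.

\emph{Step 3: labels cannot change in place.} Let $\Gamma$ now be the set of $t\in(E\cup E')\cap Y$ such that $(t,t)$ is the only pair of $\Sigma$ having $t$ as a coordinate. On $\Gamma$ the marked measures $\nu$ and $\nu'$ coincide. Let
\[
\Lambda=\{y:((y,c),(y,c'))\in\Sigma\text{ for some }c\ne c'\} .
\]
This set is compact by Lemma~\ref{lem:infinity}. Step 2 shows that for each $e$ and $c$,
\begin{equation}\label{eq:prop}
y+e\in Y_c\ \Longrightarrow\ y\in\Gamma_c\qquad\text{for almost every }y\in(E_c\cup E_c')\setminus\Lambda .
\end{equation}
In particular $\Gamma$ is full.

Suppose that $\Lambda$ is not empty. Fix $e$, and let $y\in\Lambda$ maximize $e\cdot y$, with labels $c\ne c'$. By \eqref{eq:star}, the set where the rows of $(y,c)$ and $(y,c')$ differ is essentially disjoint from $\Gamma$. It is invariant under rotations about $y$, lies within distance one of $y$, and has measure at least $I$ by \eqref{eq:differ}. Half of it therefore lies in the slab $\{x:0<e\cdot(x-y)<1\}$.

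By \eqref{eq:prop} and Lemma~\ref{lem:slab}, the holes in $\{x:e\cdot x>e\cdot y\}$ have $m$-measure at least $I/2$. The same argument with $-e$ finds another $I/2$ in a disjoint half-space. This contradicts $m(H)\le B<I$. Hence $\Lambda$ is empty. Lemma~\ref{lem:slab}, applied to each marginal, now gives
\begin{equation}\label{eq:key}
m(W\setminus\Gamma)\le\min\{m(H),m(H')\}\qquad\text{for every slab $W$ of width two.}
\end{equation}

\emph{Step 4: conclusion.} Since $d\ge2$, any two unit balls lie in a common slab of width two. If a pair in $\Sigma\cap\cT^2$ had different labels, its two rows would agree almost everywhere on $\Gamma$ and vanish outside such a slab. Then \eqref{eq:differ} and \eqref{eq:key} would give $I\le B$. So partners have equal labels.

For the roots, we use the elementary identity
\[
\min_{g\ge0}\{\theta\ell(g,p)+(1-\theta)\ell(g,q)\}=\theta p+(1-\theta)q-p^\theta q^{1-\theta}
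\]
for each mark on $\Gamma$, where $\nu=\nu'$. Note that $\Gamma$ is essentially disjoint from $H$ and $H'$. Write $\chi=\chi_\theta(\kappa(t_0,\cdot),\kappa(t_0',\cdot))$. This function is at most one and vanishes outside a slab of width two. By (M1) and \eqref{eq:key},
\[
B\ge\theta J_{t_0}(\nu)+(1-\theta)J_{t_0'}(\nu')\ge\theta m(H)+(1-\theta)m(H')+\int_\Gamma\chi\,\rd m\ge\int_\cT\chi\,\rd m .
\]
Taking the supremum over $\theta$ gives $D_{ab}(z)\le B<I$. Hence $a=b$. \qed

\subsection{Proof of Lemma~\ref{lem:rigid} for the circle}\label{sec:rigid1}

Here $\cT=\R\times\{1,2\}$. By \eqref{eq:Bcircle},
\begin{equation}\label{eq:holes1}
m(H)=\tfrac12(|H_1|+|H_2|)<\min(1,2\bar\beta).
\end{equation}

\emph{Step 1: all mass is matched.} The measure $\nu$ has some mass with mark $1$, since otherwise its cost would be at least $\delta_a>B$. So $F$ is not null.

If different alternatives of Lemma~\ref{lem:dich} held in the two ends, then by its first claim almost every orbit $(y+\mathbb Z)\times\{c\}$ would contain a hole. This would give $m(H)\ge1$. If $F$ were essentially bounded, let $(y,c)$ be a rightmost point of its essential support. By \eqref{eq:Z}, the interval $(y,y+1)$ lies in $H_c$ up to a null set. With the corresponding interval on the left, this again gives $m(H)\ge1$.

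So $F$ is full in both ends and $Z$ is compact. The extreme points of $Z$ would give the same contradiction, so $Z$ is empty. The same holds for $Z'$, and $\mu=\mu_0$.

\emph{Step 2: propagation.} Let $\Phi_+$ and $\Phi_-$ be the symmetries of Lemma~\ref{lem:infinity} at the right and left ends, with permutations $\iota_\pm$. Let $\Gamma^\pm$ be the set of $t\in E$ whose only partner is $\Phi_\pm t$. Call $(t,t')\in\Sigma$ \emph{$\pm$-wrong} if the label of $t'$ is not that of $\Phi_\pm t$.

Normalize $\Phi_+$ to be the identity. Suppose that $y+1$ is a density point of $\{x:((x,c),(x,c))\in\Sigma\}$ and that $(y',c)$ is a partner of $(y,c)$. By \eqref{eq:star}, the interval $[y'-1,y'+1]$ must have right endpoint $y+1$, so $y'=y$. Consequently $\Gamma^+$ is full in the right end. Moreover, Lemma~\ref{lem:slab} applies to $\Gamma^+$ with $e=1$ whenever no $+$-wrong pair has its first position to the right of $u$. The mirror statements hold for $\Gamma^-$.

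\emph{Step 3: no pair is wrong.} Suppose that some pair is wrong. Then both kinds occur. Indeed, the two notions coincide if $\iota_+=\iota_-$, and otherwise each end consists of pairs that are wrong for the other. Let $y_+$ be the largest first position of a $+$-wrong pair, and $y_-$ the smallest first position of a $-$-wrong pair. These exist because $\Sigma$ is closed and $Z$ is empty.

Put $g=\max(y_--y_+,0)$. If $g>0$, then $\iota_+\neq\iota_-$, and every pair is wrong in one of the two senses. So $(y_+,y_-)$ is a hole for both labels, and it contributes $g$ to $m(H)$. In particular $g<1$. We claim that
\begin{equation}\label{eq:right}
\sum_{c=1}^2|H_c\cap(y_++g,\infty)|\ge\min(1-g,2\bar\beta).
\end{equation}

Translate so that $y_+=0$, and let $((0,c),(z,c'))$ be a $+$-wrong pair. The set where its two rows differ is essentially disjoint from $\Gamma^+$. This set is $[-1,1]\triangle[z-\beta,z+\beta]$ in label $c$ and $[-\beta,\beta]\triangle[z-1,z+1]$ in label $c'$. There are three cases.
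\begin{itemize}
\item If $z\le g-\beta$, it contains $(g,1)$ in label $c$.
\item If $z\ge\bar\beta$, it contains $(\max(g,\beta,z-1),z+1)$ in label $c'$. This interval has length at least $\min(1-g,2\bar\beta)$.
\item Otherwise it contains $(z+\beta,1)$ in label $c$ and the possibly empty interval $(\max(g,\beta),z+1)$ in label $c'$. Their total length is at least $\bar\beta+1-\max(g,\beta)\ge\min(1-g,2\bar\beta)$.
\end{itemize}
All these intervals lie in $(g,\infty)$. By Lemma~\ref{lem:slab}, such an interval of length $L$ forces holes of length at least $\min(L,1)$ in its label, to the right of $g$. This proves \eqref{eq:right}.

The same bound holds to the left of $y_--g$. The three regions are disjoint, so
\[
m(H)\ge g+\min(1-g,2\bar\beta)\ge\min(1,2\bar\beta),
\]
which contradicts \eqref{eq:holes1}. Hence $\iota_+=\iota_-$, and all pairs follow this permutation.

\emph{Step 4: the roots.} As $m(H)<1$, for some label a set of orbits of positive measure contains no hole. By Step 2, almost all these orbits lie in $\Gamma^+\cap\Gamma^-$. So $\Phi_-=\Phi_+$ is the identity, and $\Gamma^+=\Gamma^-=:\Gamma$. By Lemma~\ref{lem:slab}, $|W\setminus\Gamma_c|\le|H_c|$ for every interval $W$ of length two.

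Let the root types be $t_0=(0,a)$ and $t_0'=(z,b)$ after this normalization. The kernel takes only the values $0$ and $1$, and both costs are finite. So the mark of $\mu$-almost every pair $(s,s')$ equals both $\kappa(t_0,s)$ and $\kappa(t_0',s')$. Thus the rows of $t_0$ and $t'_0$ agree almost everywhere on $\Gamma$.

If $a\ne b$, these rows differ on a subset of $[-1,1]$ of length at least $2\bar\beta$ in label $a$. They also differ on a subset of $[z-1,z+1]$ of length at least $2\bar\beta$ in label $b$. Then $m(H)\ge2\bar\beta$, which contradicts \eqref{eq:holes1}. \qed

\subsection{Proof of Part (2) of Theorems~\ref{thm:main} and \ref{thm:circle}}

We first show that $\lambda I<1$ rules out recovery in every dimension $d\ge1$.

\textbf{Case 1: $\lambda D_{ab}(z)<1$ for some $a\ne b$ and $z$.} Fix a small $\eps>0$, and call the first $n_0=\lfloor n^{1-\eps}\rfloor$ vertices \emph{test vertices}. For each of them, choose $Y_i$ uniformly in $\cM$. Let $Y_i'$ be the endpoint of a geodesic of length $|z|r_n$ from $Y_i$ in a uniform direction. The geodesic flow preserves the Liouville measure, so $Y_i'$ is uniform as well. We may therefore generate the model by setting $X_i=Y_i'$ if $\sigma_i=b$, and $X_i=Y_i$ otherwise.

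Call a test vertex \emph{lonely} if $\sigma_i\in\{a,b\}$ and no other $Y_{i'}$ is within $(2|z|+2)r_n$ of $Y_i$. Since $n_0r_n^d\to0$, w.h.p.\ a positive fraction of the test vertices are lonely. Reveal all pairs $(Y_i,Y_i')$, the set of lonely vertices, and the positions and labels of all other vertices. With high probability every label occurs among the latter. The true partition then determines the labels of the lonely vertices.

Replace the number of non-test vertices by a Poisson variable with mean $n-n_0$. Conditioning it on its mean multiplies probabilities by $O(\sqrt n)$ at most. The labels of the lonely vertices now pose independent testing problems. In each of them one observes the marked non-test vertices within $(|z|+1)r_n$ of $Y_i$.

In rescaled normal coordinates, the two hypotheses are Poisson processes with intensities $Np_n$ and $Nq_n$. Let $p$ and $q$ be the densities of $m_{(0,a)}$ and $m_{(z,b)}$ on $\Ball(0,|z|+1)$. Then $p_n\to p$ and $q_n\to q$ uniformly on compact sets of continuity points, and the total masses converge to $\int p=\int q$. These limits are uniform in $i$.

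Choose a compact set $V$ of continuity points on which $p$ and $q$ are positive. Take it so large that the smooth concave function
\[
\Xi(\theta)=\int p-\int_Vp^\theta q^{1-\theta}
\]
is at most $D_{ab}(z)+\eps$ on $[0,1]$. Let $\theta$ maximize $\Xi$ on $[0,1]$, and put $g=p^\theta q^{1-\theta}\one_V$. Then
\[
\int\ell(g,p)=\Xi(\theta)+(1-\theta)\Xi'(\theta)\le\Xi(\theta),\qquad
\int\ell(g,q)=\Xi(\theta)-\theta\,\Xi'(\theta)\le\Xi(\theta).
\]
Sample a Poisson process of intensity $Ng$. By Chebyshev's inequality, the likelihood ratios of both hypotheses against its law are w.h.p.\ at least $e^{-N(\Xi(\theta)+o(1))}$. So each test has Bayes error at least $n^{-\lambda(D_{ab}(z)+2\eps)}$ for large $n$. For small $\eps$, the probability that all tests are decided correctly is at most $\exp(-n^{\Omega(1)})$. This absorbs the factor $O(\sqrt n)$.

\textbf{Case 2: $\lambda\max(\delta_a,\delta_b)<1$ for some $a\ne b$.} Use the same construction with $z=0$, but reveal nothing. In the Poisson model, lonely vertices are isolated independently, with probability $n^{-\lambda\delta_c+o(1)}$ for label $c$. By the Chernoff bound, which again absorbs the conditioning, w.h.p.\ there are $n^{\Omega(1)}$ isolated vertices of each of the labels $a$ and $b$. Permuting the isolated vertices preserves both the graph and the posterior law of the partition. The orbit of the true partition has size tending to infinity, so the success probability tends to zero.

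This proves Theorem~\ref{thm:main}(2). On the circle, $\lambda D_{12}(0)=2(\ain-\aout)$, so Case 1 covers $\ain-\aout<1/2$. If $\ain<1$, the number of spacings longer than $\ain\log n/n$ tends to infinity in probability. These spacings cut the sample into arcs with no edges between them. Given the positions and the graph, exchanging the two labels on any one arc preserves the posterior law. With $k$ arcs, the success probability is thus at most $2^{1-k}$. \qed

\subsection{Proof of Corollaries~\ref{cor:gbm} and \ref{cor:gsbm}}\label{sec:cors}

For the GBM in any dimension, $\chi_\theta$ is the indicator that its arguments differ. So
\[
D_{12}(z)=|\Ball(0,1)\triangle\Ball(z,\beta)|\ge\omega_d(1-\beta^d),
\]
with equality at $z=0$. Also $\delta_1=\delta_2=\omega_d(1+\beta^d)/2$. This gives Corollary~\ref{cor:gbm}.

For the GSBM, the integral defining $D_{12}(z)$ is concave in $\theta$ and symmetric about $1/2$. With $L=|\Ball(0,1)\cap\Ball(z,1)|$, we obtain
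\[
D_{12}(z)=L\,\chi_{1/2}(p,q)+(\omega_d-L)\big(2-\sqrt{1-p}-\sqrt{1-q}\big).
\]
The last factor exceeds $\chi_{1/2}(p,q)$ by $(1-\sqrt{1-p})(1-\sqrt{1-q})+\sqrt{pq}$. So the minimum is at $z=0$. Finally $\delta_1=\delta_2=\omega_d(p+q)/2$. \qed

\appendix

\section{A technical lemma}

We use the following special case of a theorem of Tyszka \cite{Tys}. Let $d\ge2$, and let $x,y\in\R^d$ satisfy $|x-y|=2$. Then there is a finite set $S_{xy}\subset\R^d$ containing $x$ and $y$ such that every map $S_{xy}\to\R^d$ that preserves unit distances also preserves the distance between $x$ and $y$.

\begin{lem}[Beckman--Quarles theorem with holes]\label{lem:BQ}
Let $d\ge2$, let $E\subset\R^d$ be measurable and full, and let $\phi:E\to\R^d$ be a measurable map that preserves unit distances. Then $\phi$ agrees with an isometry on a full set.
\end{lem}

\begin{proof}
Say that a statement holds for \emph{most} $x$ if its exceptional set in $\Ball(x_0,1)$ has measure tending to zero as $x_0\to\infty$, uniformly in any bounded parameters. Write $\Delta_z\phi(x)=\phi(x+z)-\phi(x)$.

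Let $e,e'$ be unit vectors. Consider the six points $x+\{0,e,2e\}+\{0,e'\}$. Attach congruent copies of one Tyszka set to the pairs $(x,x+2e)$ and $(x+e',x+e'+2e)$. For most $x$, this whole configuration lies in $E$. Each of the two rows of three points is then mapped to two points at distance two and their midpoint. So the unit vector $\Delta_{e'}\phi(x+e)$ is the average of the unit vectors $\Delta_{e'}\phi(x)$ and $\Delta_{e'}\phi(x+2e)$. By strict convexity all three are equal, and $\Delta_e\Delta_{e'}\phi(x)=0$.

Every vector of length at most two is a sum of two unit vectors. Hence
\[
\Delta_{z'}\Delta_z\phi(x)=0\quad\text{for most }x,\qquad|z|,|z'|\le2 .
\]

Now suppose that a measurable function $\psi$ satisfies $\Delta_{z'}\psi(x)=0$ for most $x$ whenever $|z'|\le2$. By Fubini's theorem, $\psi(x)=\psi(y)$ for all but a vanishing fraction of the pairs in $\Ball(x_0,1)^2$. So $\psi$ takes one value on all but a vanishing fraction of $\Ball(x_0,1)$. This value is locally constant in $x_0$, and the exterior of a ball is connected. Thus $\psi$ equals one constant for most $x$.

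Applying this to $\psi=\Delta_z\phi$ gives vectors $L(z)$, for $|z|\le2$, with $\Delta_z\phi(x)=L(z)$ for most $x$. It follows that $L(z+z')=L(z)+L(z')$ whenever all three terms are defined, and that $|L(e)|=1$ for unit $e$. In particular $|L|\le2$. A bounded locally additive map is linear, so $L$ is an orthogonal transformation. A second application, to $\psi=\phi-L$, completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABS} E.~Abbe, F.~Baccelli and A.~Sankararaman. Community detection on Euclidean random graphs. \emph{Information and Inference}, 10(1):109--160, 2021.

\bibitem{AS} E.~Abbe and C.~Sandon. Community detection in general stochastic block models: fundamental limits and efficient algorithms for recovery. In \emph{FOCS}, 2015.

\bibitem{ABD} K.~Avrachenkov, A.~Bobu and M.~Dreveton. Higher-order spectral clustering for geometric graphs. \emph{J. Fourier Anal. Appl.}, 27, 2021.

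\bibitem{AKL} K.~Avrachenkov, B.~R.~V. Kumar and L.~Leskel\"a. Community detection on block models with geometric kernels. arXiv:2403.02802, 2024.

\bibitem{BQ} F.~S. Beckman and D.~A. Quarles. On isometries of Euclidean spaces. \emph{Proc. Amer. Math. Soc.}, 4:810--815, 1953.

\bibitem{BLR} M.~Blum, M.~Luby and R.~Rubinfeld. Self-testing/correcting with applications to numerical problems. \emph{J. Comput. System Sci.}, 47:549--595, 1993.

\bibitem{CY} X.~Chen and Y.~Yang. Diffusion $K$-means clustering on manifolds: provable exact recovery via semidefinite relaxations. arXiv:1903.04416, 2019.

\bibitem{CL} R.~R. Coifman and S.~Lafon. Diffusion maps. \emph{Appl. Comput. Harmon. Anal.}, 21:5--30, 2006.

\bibitem{GMPS18} S.~Galhotra, A.~Mazumdar, S.~Pal and B.~Saha. The geometric block model. In \emph{AAAI}, 2018.

\bibitem{GMPS19} S.~Galhotra, A.~Mazumdar, S.~Pal and B.~Saha. Connectivity of random annulus graphs and the geometric block model. In \emph{APPROX/RANDOM}, LIPIcs 145, 53:1--53:23, 2019.

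\bibitem{GMPS23} S.~Galhotra, A.~Mazumdar, S.~Pal and B.~Saha. Community recovery in the geometric block model. \emph{J. Mach. Learn. Res.}, 24, 2023.

\bibitem{GGNW} J.~Gaudio, C.~Guan, X.~Niu and E.~Wei. Exact label recovery in Euclidean random graphs. Preprint.

\bibitem{GJ} J.~Gaudio and A.~Jin. Exact recovery in the geometric hidden community model. arXiv:2601.17591, 2026.

\bibitem{GNW} J.~Gaudio, X.~Niu and E.~Wei. Exact community recovery in the geometric SBM. In \emph{SODA}, 2024.

\bibitem{HOS} M.~Hoeneveld, M.~Otto and R.~Sala. Discretization-free exact recovery in geometric community detection. arXiv:2609.01635, 2026.

\bibitem{KM} M.~Kapovich and J.~J. Millson. Universality theorems for configuration spaces of planar linkages. \emph{Topology}, 41:1051--1107, 2002.

\bibitem{Lov} L.~Lov\'asz. \emph{Large Networks and Graph Limits}. American Mathematical Society, 2012.

\bibitem{Pen} M.~Penrose. \emph{Random Geometric Graphs}. Oxford University Press, 2003.

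\bibitem{Tys} A.~Tyszka. Discrete versions of the Beckman--Quarles theorem. \emph{Aequationes Math.}, 59:124--133, 2000.

\end{thebibliography}

\end{document}
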